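# Exact Sample-Shape Dependence of Electron Paramagnetic Resonance Linewidths and Lineshapes for the Molecular Magnets Fe₈ and Mn₁₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact relation for the Electron Paramagnetic Resonance (EPR) lines of single crystals of molecular magnets in a field along the easy axis. For the secular many-spin model of these spectra, we prove that the lineshape of a macroscopic crystal of any shape follows from that of a sphere through one linear integral equation. The relation holds to all orders in the dipolar and exchange couplings, for any level populations, and for any distribution of spatially uncorrelated strain. It gives an exact second moment, with a term missing from earlier analyses of Fe₈ and Mn₁₂, and a sharp condition for the ground-state line to broaden on cooling. For Lorentzian $D$-strain we also solve for all $2S$ lines of a sphere in closed form in the low-temperature limit.

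---

Crystals of Fe₈ and Mn₁₂ are periodic arrays of weakly coupled molecules, each with spin $S=10$ and a strong easy-axis anisotropy. Their magnetic tunneling is sensitive both to defects and to the fields of neighboring molecules. EPR linewidths measure these two perturbations, provided that they can be told apart.

Single-crystal measurements on Fe₈ [1–3] show that (i) the width of the transition $M\to M-1$ grows with $|2M-1|$; (ii) the excited-state lines narrow when the crystal polarizes on cooling; (iii) the ground-state line instead keeps broadening down to 2 K, even at 145.9 GHz, where the resonant field is about 1 T; and (iv) that line can be markedly asymmetric.

Park *et al.* explained (i) with distributions of the anisotropy parameter $D$ and the $g$ factor, together with a dipolar second moment [1,2]. They proposed tilted easy axes as a source of asymmetry [1,4]. Their most complete calculation [5] uses the moment method [6], adds exchange, and reproduces (ii), but leaves (iii) unexplained. Its Eq. (11) takes the dipolar lattice sum to be the same at every molecule. This is true in an ellipsoid, but the crystals are platelets and needles.

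Shape effects have a long history. They underlie the Kittel and Walker modes of ferromagnets [7], shift paramagnetic lines [8], and broaden nuclear resonance lines [9]. Vongtragool *et al.* explained an asymmetry in Mn₁₂ by inserting a Gaussian susceptibility into the permeability of a plate [10]. Such macroscopic treatments postulate a local response function, while the moment method supplies only a few numbers per line.

In this paper we prove that the full many-spin lineshape of a crystal of any shape obeys a magnetostatic equation whose local response is exactly the lineshape of a sphere. No expansion in the ratio of coupling to strain is made. We then obtain the linewidths, apply them to Fe₈ and Mn₁₂, and finally solve for the low-temperature lineshapes.

We set $\hbar=1$ and, as in Ref. [5], drop the transverse anisotropy:

$$
\mathcal H_0=-DS_z^2-CS_z^4-g\mu_BH_zS_z ,\qquad H_z>0 . \tag{1}
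$$

Defects shift level $m$ of molecule $i$ by a random amount $\epsilon_i(m)$. The functions $\epsilon_i$ are independent and identically distributed, but otherwise arbitrary. For $D$- and $g$-strain, $\epsilon_i(m)=-\delta D_i m^2-\delta g_i\mu_BH_zm$. Level shifts from tilts can be included as well.

The molecules occupy the set $\Lambda$ of points of a Bravais lattice that lie in $L\Omega$. Here $\Omega$ is a bounded open region whose boundary has zero volume, and $L\to\infty$. For resolved lines one keeps the part of the interaction that conserves the number of molecules in each level:

$$
\mathcal H=\sum_i\epsilon_i(S_i^z)+\sum_{i<j}h_{ij},\qquad
h_{ij}=U_{ij}S_i^zS_j^z+V_{ij}\sum_m\alpha_m\left(X_i^mX_j^{m\dagger}+X_i^{m\dagger}X_j^m\right). \tag{2}
$$

Here $X^m=|m-1\rangle\langle m|$, $\alpha_m=[S(S+1)-m(m-1)]/2$, and

$$
U=K+J,\qquad V=-\tfrac12K+J,\qquad K_{ij}=(g\mu_B)^2\,\frac{1-3\cos^2\theta_{ij}}{r_{ij}^3}.
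$$

The exchange $J$ has finite range and is translation invariant, and $U_{ii}=V_{ii}=0$.

As in Ref. [5], the populations $p_m$ are the Boltzmann weights of $\mathcal H_0$, and their variation across one line is neglected. With $\rho=\sum_mp_m|m\rangle\langle m|$, the state $\rho^{\otimes\Lambda}$ commutes with $\mathcal H$. For the transition $M\to M-1$, let $X=\sum_iX_i^M$ and

$$
F_\Lambda(t)=\frac{\overline{\operatorname{Tr}\,\rho^{\otimes\Lambda}X^\dagger e^{-i\mathcal Ht}Xe^{i\mathcal Ht}}}{|\Lambda|\,p_M},\qquad
G_\Lambda(\zeta)=-i\int_0^\infty e^{i\zeta t}F_\Lambda(t)\,dt , \tag{3}
$$

where the bar averages over the strain and $\operatorname{Im}\zeta>0$. The function $F_\Lambda$ is the Fourier transform of a probability distribution, the normalized line. At detuning $\omega$ and natural width $\gamma$, the lineshape is $-\pi^{-1}\operatorname{Im}G_\Lambda(\omega+i\gamma)$. Equations (1)–(3) define the model, and we make no further approximation.

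With $v_c$ the volume per molecule, define

$$
\kappa=\frac{4\pi(g\mu_B)^2}{v_c},\qquad m_T=\sum_m mp_m,\qquad w=\alpha_M(p_M-p_{M-1}).
$$

Let $\hat N$ be the operator that multiplies Fourier transforms by $k_z^2/k^2$, so that $0\le\hat N\le1$. Functions on $\Omega$ are extended by zero. Then $N(\mathbf r)=(\hat N1_\Omega)(\mathbf r)$ is the local demagnetizing factor. We write $\langle\cdot\rangle$ for the average over $\Omega$.

Our main result is the following. *As $L\to\infty$, the normalized line converges weakly to a probability distribution, and $G_\Lambda\to G$. If $G_0$ denotes this limit for a sphere, then for every shape*

$$
\boxed{\;G(\zeta)=\langle u\rangle,\qquad
\frac{u(\mathbf r)}{G_0\!\left(\zeta+\kappa m_T[N(\mathbf r)-\frac13]\right)}+\frac{\kappa w}{2}\left[(\hat Nu)(\mathbf r)-\frac{u(\mathbf r)}3\right]=1\quad\text{in }\Omega\;} \tag{4}
$$

*and the equation for $u$ has a unique square-integrable solution.* The proof has four steps.

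First we take the continuum limit of the couplings, in the spirit of Ref. [11]. We identify a lattice sequence with a step function on the cells of the lattice scaled by $1/L$. This embeds $\ell^2$ isometrically in $L^2(\mathbb R^3)$, and the projector onto step functions tends strongly to 1.

Away from the origin, the kernel of $\kappa(\hat N-\frac13)$ is $K(\mathbf r)/v_c$. Its matrix elements between cells are therefore independent of $L$ and equal $K_{ij}+O(r_{ij}^{-4})$. Thus $K$ is the compression of a bounded operator plus a convolution with an absolutely summable kernel. Such a convolution tends strongly to the sum of its kernel, since each fixed lattice translation tends to the identity. Hence $U$ and $V$ are bounded on $\ell^2$, and, strongly,

$$
U\to U_0+\kappa(\hat N-\tfrac13),\qquad V\to V_0-\tfrac\kappa2(\hat N-\tfrac13), \tag{5}
$$

where the constants $U_0,V_0$ do not depend on the shape. In particular, the step function $\Phi_i=\sum_{j\in\Lambda}U_{ij}$ converges in $L^2$, and its limit in $\Omega$ is $U_0+\kappa[N(\mathbf r)-\frac13]$.

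Second, we bound the growth of many-spin correlations. Treating the disorder as a site variable [12], we give each site the Hilbert space of $(2S+1)\times(2S+1)$ matrices that depend on $\epsilon_i$, with $(A|A')=\overline{\operatorname{tr}A^\dagger A'}$. The vectors $|0)=\rho^{1/2}$ and $|e)=X^M$ are orthonormal. With the self-adjoint operator $\mathcal L=[\mathcal H,\cdot\,]$,

$$
F_\Lambda(t)=(\Psi|e^{-i\mathcal Lt}|\Psi),\qquad \Psi=|\Lambda|^{-1/2}\sum_i|e)_i\bigotimes_{j\ne i}|0)_j . \tag{6}
$$

Call a site *active* if its state is orthogonal to $|0)$. Let $Q_i$ project onto these states, and let $\nu=\sum_iQ_i$.

The commutators with the level occupation numbers commute with $\mathcal L$ and with each $Q_i$. We work in their joint eigenspace containing $\Psi$. There $\sum_i[S_i^z,\cdot\,]=-1$, and a lone active site carries $X^M$ times a function of $\epsilon_i$.

The operator $[h_{ij},\cdot\,]$ annihilates $|0)_i|0)_j$, so it has only four kinds of blocks:

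(a) It acts on an active site $i$ while $j$ stays inactive. This block equals $m_TU_{ij}[S_i^z,\cdot\,](1-Q_j)$.

(b) It moves the activity from $i$ to $j$. For a lone active site this block equals $V_{ij}w\,|e)(e|$, because
$$\operatorname{tr}(\rho^{1/2}X^{M\dagger}X^M)\,X^M\rho^{1/2}-\operatorname{tr}(\rho^{1/2}X^MX^{M\dagger})\,\rho^{1/2}X^M=(p_M-p_{M-1})X^M .$$

(c) It activates or deactivates one site while the other stays active.

(d) It acts on two sites that both stay active.

Separating the term without $Q_j$ in (a), we obtain $\mathcal L=\mathcal L'+W$ with

$$
\mathcal L'=\sum_i\big[\epsilon_i(S_i^z)+m_T\Phi_iS_i^z,\;\cdot\,\big],\qquad
W=\sum_\lambda\sum_{i\ne j}c^\lambda_{ij}\,A_j'^{\lambda\dagger}A_i^\lambda . \tag{7}
$$

The index $\lambda$ takes finitely many values, and each $c^\lambda$ is $U$ or $V$. The one-site operators are bounded uniformly in temperature and satisfy $A=AQ$, $A'=A'Q$. For any vectors $\chi,\psi$,

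$$
\Big|\sum_{ij}c_{ij}(A'_j\chi|A_i\psi)\Big|\le\|c\|\Big(\sum_j\|A_j'\chi\|^2\Big)^{1/2}\Big(\sum_i\|A_i\psi\|^2\Big)^{1/2},
$$

where $\|c\|$ is the $\ell^2$ operator norm. Therefore

$$
|(\chi|W|\psi)|\le c_0\,\|\nu^{1/2}\chi\|\,\|\nu^{1/2}\psi\| , \tag{8}
$$

with $c_0$ independent of size, shape, temperature and strain. The bound also holds on the infinite lattice. It uses the cancellations in the dipolar sum, which is not absolutely convergent.

The possibly unbounded operator $\mathcal L'$ commutes with $\nu$, and $W$ changes $\nu$ by at most one. Let $\psi_n(t)$ be the evolution of $\Psi$ when $\mathcal L$ is compressed to $\nu\le n$, and let $y_k(t)$ be the norm of its component with $\nu=k$. A particle-number estimate of the kind used in mean-field theory [13] gives

$$
\frac d{dt}\sum_kk^4y_k^2\le2c_0\sum_k\big[(k+1)^4-k^4\big](k+1)\,y_ky_{k+1}\le32c_0\sum_kk^4y_k^2 .
$$

Hence $y_n\le e^{16c_0|t|}/n^2$. Duhamel's formula then yields

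$$
\|e^{-i\mathcal Lt}\Psi-\psi_n(t)\|\le c_0(n+1)\int_0^{|t|}y_n\,dt'\le\frac{e^{16c_0|t|}}{8n}, \tag{9}
$$

uniformly in $L$. For $n=2$ we also have $y_2\le2c_0|t|$, so the error is at most $3c_0^2t^2$.

Third, we let $L\to\infty$ at fixed $n$. Label each active set by its lexicographically first site and by its *pattern*, the set translated so that this site is the origin. The truncated space then embeds in $L^2(\mathbb R^3)\otimes\mathcal B_n$, where $\mathcal B_n$ describes the patterns and their internal states. The crystal's $W$ is the infinite-lattice $W$ compressed to active sets inside $\Lambda$. The corresponding projector tends strongly to $1_\Omega\otimes1$.

By Eq. (8) the truncated $W$ is uniformly bounded. It therefore suffices to find its limit on vectors $f\otimes b$, with $b$ supported on one pattern. Each individual process translates $f$ by $O(1/L)$ and maps $b$ to a vector independent of $L$, so each converges. Only finitely many processes involve no new site.

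Now consider the processes that activate a new site $j$ while some old site stays active. The final pattern determines $j$ up to at most $n$ choices, and different patterns are orthogonal. The terms with $|j|>R$ therefore have total norm at most

$$
\text{const}\times\Big[\sum_{|j|>R}(U_{0j}^2+V_{0j}^2)\Big]^{1/2},
$$

which tends to zero as $R\to\infty$, uniformly in $L$. All the processes considered so far thus converge to an operator acting on $\mathcal B_n$ alone.

The only remaining process is the hopping of a lone active site. It equals $V\otimes w|e)(e|$, and its limit is given by Eq. (5).

The operator $e^{-i\mathcal L't}$ also converges strongly. Indeed, the values of $\Phi$ at the sites of a fixed pattern converge in $L^2$ to the same function, and $\sum_i[S_i^z,\cdot\,]=-1$. The Dyson series in the truncated $W$ converges uniformly in $L$, so we may take the limit term by term. The limiting generator on $L^2(\Omega)\otimes\mathcal B_n$ is

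$$
\begin{gathered}
1\otimes\mathcal M_n+a(\mathbf r)\otimes1+B\otimes|e)(e|,\\
a=-\kappa m_T(N-\tfrac13),\qquad B=-\tfrac{\kappa w}2\,1_\Omega(\hat N-\tfrac13)1_\Omega ,
\end{gathered}\tag{10}
$$

and the initial vector is $|\Omega|^{-1/2}1_\Omega\otimes|e)$. The self-adjoint operator $\mathcal M_n$ contains the strain, $U_0$, $V_0$ and all many-spin processes. It does not depend on $\Omega$.

By Eq. (9), $F_\Lambda$ converges, and its limit is the locally uniform limit of the truncated limits as $n\to\infty$. It is therefore continuous, and Lévy's continuity theorem gives weak convergence of the line. Dominated convergence in Eq. (3) gives $G_\Lambda\to G$.

Fourth, we eliminate $\mathcal M_n$. In a sphere $N=\frac13$, so $a=0$ and $B1_\Omega=0$. Hence $G_{0,n}(\zeta)=(e|(\zeta-\mathcal M_n)^{-1}|e)$ tends to $G_0(\zeta)$.

For general $\Omega$, let $R_n$ be the resolvent of the operator (10), compressed to $L^2(\Omega)\otimes|e)$. Without the $B$ term it would be multiplication by $f_n(\mathbf r)=G_{0,n}(\zeta-a(\mathbf r))$. The resolvent identity gives

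$$
R_n=f_n+f_nBR_n=f_n+R_nBf_n,\qquad \|R_n\|\le1/\operatorname{Im}\zeta .
$$

Put $f=G_0(\zeta-a)$. Since $G_0$ is the transform of a probability distribution, the Schwarz inequality gives $\operatorname{Im}(1/f)\ge\operatorname{Im}\zeta$. As $B$ is bounded and self-adjoint, $R=(1/f-B)^{-1}$ exists and is bounded. Finally,

$$
R_n-R=(1+R_nB)(f_n-f)(1+BR) \tag{11}
$$

tends strongly to zero, because $f_n\to f$ pointwise and boundedly. Thus $G=\langle R1_\Omega\rangle$, which is Eq. (4). This completes the proof.

Next we calculate the linewidths, measured by the second central moment $\mu_2$. Assume that $\epsilon(M-1)-\epsilon(M)$ has finite variance $\sigma_M^2$. For independent $D$- and $g$-strain, $\sigma_M^2=(2M-1)^2\sigma_D^2+(\mu_BH_z\sigma_g)^2$.

The first moment is $iF'(0)$, and the second is $\lim_{t\to0}(2-2\operatorname{Re}F)/t^2$. Truncation at $n=2$ changes both $F$ and $\sqrt{2-2\operatorname{Re}F}=\|e^{-i\mathcal Lt}\Psi-\Psi\|$ by at most $3c_0^2t^2$, uniformly in $L$. Both moments can therefore be read from Eq. (10) with $n=2$.

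That generator maps $1_\Omega\otimes|e)$ to

$$
1_\Omega\otimes\mathcal M_2|e)-\kappa(m_T+w/2)(N-\tfrac13)\otimes|e).
$$

After their means are subtracted, these two terms are orthogonal. The one-site part of $\mathcal M_2|e)$ contributes $\sigma_M^2$. The two-site part follows from

$$
\begin{aligned}
[h_{ij},X_i^M+X_j^M]={}&X_i^M\,Y_{ij}(S_j^z)-\alpha_{M+1}V_{ij}\,|M{-}1\rangle\langle M{+}1|_i\,|M{+}1\rangle\langle M|_j\\
&+\alpha_{M-1}V_{ij}\,|M{-}2\rangle\langle M|_i\,|M{-}1\rangle\langle M{-}2|_j+(i\leftrightarrow j),
\end{aligned}
$$

where $Y_{ij}(m)=-U_{ij}m+\alpha_MV_{ij}(\delta_{m,M}-\delta_{m,M-1})$. The six terms are mutually orthogonal, and projecting onto two active sites subtracts the thermal mean of $Y$. Hence

$$
\boxed{\;\mu_2=\sigma_M^2+\sum_{j}\Big\{\operatorname{Var}_pY_{0j}+V_{0j}^2\big(\alpha_{M+1}^2p_{M+1}+\alpha_{M-1}^2p_{M-2}\big)\Big\}+\kappa^2\Big(m_T+\frac w2\Big)^2\operatorname{Var}N\;} \tag{12}
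$$

with $\operatorname{Var}N=\langle N^2\rangle-\langle N\rangle^2$.

The first two contributions are the familiar strain and spin-spin moments [2,5,6]. For $S=\frac12$, $J=0$ and infinite temperature, the sum reduces to Van Vleck's $\frac9{16}\sum_jK_{0j}^2$.

The last term is absent from Refs. [1,2,5], and it contains no adjustable parameter. Its square root falls as $1/T$ at high temperature. At $T=0$ the square root is $\kappa S\sqrt{\operatorname{Var}N}$ for every excited-state line, and $\frac32$ times this for the ground-state line. Polarizing a platelet therefore does not remove the dipolar broadening.

Equation (12) also decides whether the ground-state line broadens on cooling. Take $C=0$ and $g\mu_BH_z>D$, so that $S-1$ is the first excited level, and let $x=p_{S-1}/p_S\to0$. Then $m_T=S-x+o(x)$, $w=S(1-2x)+o(x)$, and

$$
\mu_2(T)-\mu_2(0)=x\Big[\sum_j(U_{0j}-2SV_{0j})^2-3S(S+1)\kappa^2\operatorname{Var}N\Big]+o(x).
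$$

At low temperature, $\mu_2$ thus increases on cooling if

$$
\operatorname{Var}N>\frac{\sum_j(U_{0j}-2SV_{0j})^2}{3S(S+1)\kappa^2}, \tag{13}
$$

and decreases if the inequality is reversed. An ellipsoid can never satisfy Eq. (13), since it has $\operatorname{Var}N=0$.

For Fe₈, $v_c\approx1.96\ \mathrm{nm}^3$ [14] gives $\kappa\approx119$ G in field units. The crystal studied in Refs. [3,5] was a platelet about four times wider than it was thick. As a stand-in, take an infinite bar of thickness 1 and width 4, with the field along the width.

Each magnetically charged face contributes to $N$ the angle it subtends, divided by $2\pi$. Averaging over the plane at distance $\xi$ from one face gives $\frac12[I'(\xi)+I'(4-\xi)]$, where (compare Ref. [15])

$$
\pi I(\xi)=2\xi\arctan(1/\xi)+\tfrac12(1-\xi^2)\ln(1+\xi^2)+\xi^2\ln\xi .
$$

Thus $\langle N\rangle=I(4)/4=0.230$. The two outer layers of depth $\frac12$ fill a quarter of the volume, and their mean is $I(\frac12)+I(4)-I(\frac72)=0.366$. It follows that

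$$
\operatorname{Var}N\ge\tfrac13(0.366-0.230)^2>0.006 .
$$

The shape contribution to the rms width of the polarized ground-state line then exceeds 130 G. The fitted $D$-strain contribution is 260 G [5].

With $A=-K/2$, the numerator of Eq. (13) is $484\sum A^2+836\sum AJ+361\sum J^2$. The fit of Ref. [5] has $\sum A^2=86\ \mathrm G^2$, $\sum AJ=-156\ \mathrm G^2$, and $J=-7$ G on six neighbors. This gives a threshold of 0.004, which the bar exceeds. The point-dipole sums quoted there, $500\ \mathrm G^2$ and $-137\ \mathrm G^2$, give a threshold of 0.05, which our lower bound does not reach.

The shape term therefore has the sign needed for observation (iii) and a substantial size. We do not claim that it explains the data quantitatively. That would require a new fit with the actual crystal geometry.

For Mn₁₂ the effect is small. Since $0\le\hat N\le1$, we have $\operatorname{Var}N\le\langle N\rangle$. For a needle of length $l$ and cross-sectional area $\pi r_0^2$, $\langle N\rangle\le8r_0/(3\pi l)$. To see this, drop the attraction between the end faces and bound the self-energy of each by that of a disk of equal area.

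The $1\times0.15\times0.05\ \mathrm{mm}^3$ needle of Ref. [3] thus has $\operatorname{Var}N<0.042$. With $\kappa\approx122$ G, the shape contribution to the ground-state rms width is below 380 G. The contribution of $\sigma_D=0.02D$ is about 1600 G.

Next we turn to the lineshapes. In an ellipsoid $u$ is constant, and Eq. (4) becomes

$$
\frac1{G(\zeta)}=\frac1{G_0\big(\zeta+\kappa m_T(N-\frac13)\big)}+\frac{\kappa w}2\Big(N-\frac13\Big). \tag{14}
$$

When the moments exist, the expansion of Eq. (14) at large $\zeta$ shows that $\mu_2$ is the same for all ellipsoids, while the third central moment is

$$
\mu_3=\mu_3^{\rm sphere}+\tfrac12\kappa w\,(N-\tfrac13)\,\mu_2 . \tag{15}
$$

This is an exact many-spin counterpart of the asymmetry mechanism of Ref. [10]. It needs no tilts. It changes sign at $N=\frac13$ and scales with the population difference of the line, which distinguishes it from the mechanism of Refs. [1,4].

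Finally we solve for $G_0$ as $T\to0$. Equation (6) defines the normalized line in this limit, even when its intensity vanishes.

The limits $T\to0$ and $L\to\infty$ commute. To see this, rotate $|0)$ into its $T=0$ value within the plane of these two vectors. The rotation fixes $|e)$ and commutes with the one-site commutators in $\mathcal L'$. It makes the operators $A,A'$ norm-continuous in $T$. The estimates (8) and (9), which are uniform in $T$, then give continuity of $G_0$. Equation (4) gives continuity of $G$, by the argument of Eq. (11).

Take pure $D$-strain with a Lorentzian distribution of half-width $s$, as dilute point defects produce [16], and let $S\ge2$. In the polarized crystal, a molecule in a level $m\le S-2$ cannot exchange with any neighbor. A molecule in level $S-1$ is a magnon, with hopping amplitudes $SV_{ij}$ and site energies $-S\Phi_i+(2S-1)\delta D_i$.

For $M\le S-2$ both states of the transition are immobile, so

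$$
G_0(\zeta)=\big[\zeta+SU_0+i|2M-1|s\big]^{-1}. \tag{16}
$$

For $M=S$, expand the magnon propagator in paths, as in the Lloyd model [17]. If a path spends time $t_j$ at site $j$, its strain average is $\prod_je^{-(2S-1)st_j}=e^{-(2S-1)st}$. By Eq. (5), the uniform state of a clean sphere is asymptotically an eigenstate. Hence

$$
G_0(\zeta)=\big[\zeta+S(U_0-V_0)+i(2S-1)s\big]^{-1}. \tag{17}
$$

For $M=S-1$, a mobile magnon is converted into an immobile excitation at some site $i$. A path then carries the strain phase

$$
\exp\Big\{-i\,\delta D_i\big[(4S-4)t-(2S-1)t_i\big]+i(2S-1)\sum_{j\ne i}\delta D_jt_j\Big\}.
$$

The square bracket is never negative, and $\sum_{j\ne i}t_j=t-t_i$. The average is therefore

$$
\exp\big[-(6S-5)st+2(2S-1)st_i\big].
$$

This is exactly a uniform damping plus an imaginary potential at site $i$.

In a sphere $\Phi_j\to U_0$ in mean square. Around all but a vanishing fraction of the sites $i$, the resulting dissipative generator therefore converges on finitely supported vectors to its bounded infinite-lattice form, and so does its exponential. Summing the one-site potential to all orders gives

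$$
G_0(\zeta)=\left[\frac1{\mathcal G\big(\zeta+SU_0+i(6S-5)s\big)}-2i(2S-1)s\right]^{-1},\qquad
\mathcal G(\zeta)=\int_{\rm BZ}\frac{v_c\,d^3k}{(2\pi)^3}\,\frac1{\zeta+S\tilde V(\mathbf k)}, \tag{18}
$$

where $\tilde V$ is the Fourier transform of $V$.

For $V=0$, Eq. (18) is the Lorentzian of half-width $(2S-3)s=17s$ expected for isolated molecules. For $V\neq0$, the magnon band enters with the much larger damping $(6S-5)s=55s$. The line is therefore not a convolution of independent strain and dipolar profiles. Equations (4) and (16)–(18) determine all $2S$ low-temperature lines, for any coupling strength and any crystal shape.

In conclusion, we have reduced the many-spin EPR lineshape of a crystal of arbitrary shape exactly to that of a sphere. The reduction adds a parameter-free term to the linewidths of Refs. [1,2,5], gives a sharp condition for the ground-state line to broaden on cooling, and fixes the shape-induced asymmetry of ellipsoids. These results are exact within the secular, magnetostatic model with single-molecule populations. Retardation and interaction corrections to the populations lie outside that model, and a closed form for $G_0$ at nonzero temperature remains open. Comparing a platelet with a sphere prepared from the same Fe₈ crystal would test Eqs. (4) and (12) directly.

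**References**

1. K. Park, M. A. Novotny, N. S. Dalal, S. Hill, and P. A. Rikvold, J. Appl. Phys. **91**, 7167 (2002); arXiv:cond-mat/0111589.
2. K. Park, M. A. Novotny, N. S. Dalal, S. Hill, and P. A. Rikvold, Phys. Rev. B **65**, 014426 (2002).
3. S. Hill, S. Maccagnano, K. Park, R. M. Achey, J. M. North, and N. S. Dalal, Phys. Rev. B **65**, 224410 (2002).
4. K. Park, M. A. Novotny, and N. S. Dalal, arXiv:cond-mat/0112150.
5. K. Park, M. A. Novotny, N. S. Dalal, S. Hill, and P. A. Rikvold, Phys. Rev. B **66**, 144409 (2002); arXiv:cond-mat/0204481.
6. J. H. Van Vleck, Phys. Rev. **74**, 1168 (1948); M. McMillan and W. Opechowski, Can. J. Phys. **38**, 1168 (1960).
7. C. Kittel, Phys. Rev. **73**, 155 (1948); L. R. Walker, Phys. Rev. **105**, 390 (1957).
8. I. Svare and G. Seidel, Phys. Rev. **134**, A172 (1964).
9. R. Dickinson, A. T. Royappa, F. Tone, L. Ujj, and G. Wu, arXiv:1102.4025.
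10. S. Vongtragool, A. Mukhin, B. Gorshunov, and M. Dressel, arXiv:cond-mat/0307164.
11. R. D. James and S. Müller, Continuum Mech. Thermodyn. **6**, 291 (1994).
12. A. Mookerjee, J. Phys. C **6**, L205 (1973).
13. I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).
14. K. Wieghardt, K. Pohl, I. Jibril, and G. Huttner, Angew. Chem. Int. Ed. Engl. **23**, 77 (1984).
15. W. F. Brown, Jr., *Magnetostatic Principles in Ferromagnetism* (North-Holland, Amsterdam, 1962).
16. A. M. Stoneham, Rev. Mod. Phys. **41**, 82 (1969).
17. P. Lloyd, J. Phys. C **2**, 1717 (1969).
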